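\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\qed}{\hfill\mbox{\rule{0.5em}{0.5em}}\medskip}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\HH}{{\cal H}}

\begin{document}
\title{\bf\Large The Value of One More Choice in Optimal Stopping}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X_1,\ldots,X_n$ be independent integrable random variables, of any sign, with known distributions. A statistician sees them one at a time, may choose $k$ of them without recall, and keeps the best of those chosen. Write $V^k$ for the optimal expected return and $V^p=E\max_iX_i$ for the prophet value. We prove that
$$
V^p-V^k\le \min\{k+2,\,n-k\}\,(V^{k+1}-V^k),
$$
with the best possible constant for every $n>k\ge1$. Thus a second choice always recovers a third of the prophet's advantage. The result applies equally to minimization, where no ratio prophet inequality exists. For $m$ additional choices we identify the best constant with that of $k+1$ classical prophet problems sharing $m$ choices, and we find its exact exponential rate in $m$. For i.i.d.\ variables the decay is shown to be factorial.
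\end{abstract}

\section{Introduction}

Assaf, Goldstein and Samuel-Cahn (2004) ask how much a second choice is worth to a statistician who stops an i.i.d.\ sequence and keeps the better of the two values taken. For minimization, with $F(x)\sim cx^\alpha$ at the origin, they find the limiting two choice value. They also tabulate the relative improvement, which is the fraction of the distance from the one choice value to the prophet value that the second choice covers. It exceeds $0.79$ for every $\alpha$ listed. The other extreme value types are studied by Assaf, Goldstein and Samuel-Cahn (2006) and Goldstein and Samuel-Cahn (2006), and Faller and R\"uschendorf (2011) treat any number of choices when an associated point process has a Poisson limit. These results are asymptotic and require regular tails.

A second line of work gives bounds free of tail assumptions, for maximizing non-negative variables. Let $V^k$ be the optimal $k$ choice value and $V^p$ the expected maximum. The classical inequality $V^p\le2V^1$ (Krengel and Sucheston, 1978) was extended to $V^p\le(1+1/k)V^k$ by Assaf and Samuel-Cahn (2000), and the constants were lowered by Assaf, Goldstein and Samuel-Cahn (2002). Ezra, Feldman and Nehama (2018) showed that $(V^p-V^k)/V^p$ is exponentially small in $k$, and Har-Peled, Harb and Livanos (2024) obtained the bound $e^{-k/e+o(k)}$.

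Such bounds measure the prophet's advantage against $V^p$, which may be arbitrarily larger than $V^p-V^1$. They therefore do not say what an additional choice contributes on a given sequence. Nor do they have counterparts for minimization. There the ratio to the prophet is unbounded (Esfandiari, Hajiaghayi, Liaghat and Monemizadeh, 2015), even for $n$ i.i.d.\ variables and $n-1$ choices (Azar, Biran and Fiat, 2026).

Here we find the least possible relative improvement, for every number of choices and every horizon, assuming only independence and integrability. The variables $X_1,\ldots,X_n$ are observed in this order. Each must be chosen or passed when it is seen, at least one and at most $k$ are chosen, and the return is the largest value chosen. We call
$$
D^k=V^p-V^k
$$
the regret. Replacing $X_i$ by $-X_i$ turns each of the theorems below into the same statement for minimization, with the regret defined as the optimal expected cost less $E\min_iX_i$. The principal result is the following.

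\begin{theorem}\label{main}
For $n>k\ge1$ and all independent integrable $X_1,\ldots,X_n$,
\begin{equation}\label{ineq}
D^k\le\min\{k+2,\,n-k\}\,(D^k-D^{k+1}).
\end{equation}
For no $n$ and $k$ can the constant be lowered, even for bounded variables.
\end{theorem}

A second choice therefore removes at least one third of the regret, a third choice at least one quarter of what remains, and so on. For non-negative variables and $V^0=0$, the case $k=0$ of the bound $k+2$ is the inequality $V^p\le2V^1$.

To describe the effect of $m$ additional choices, let
$$
\rho(k,m)=\sup D^{k+m}/D^k,
$$
the supremum being over all finite independent integrable sequences with $D^k>0$. Theorem \ref{main} gives $\rho(k,1)=(k+1)/(k+2)$, and by iteration $\rho(k,m)\le(k+1)/(k+m+1)$. Although each step is sharp, the product is far from sharp for large $m$.

The correct constant comes from the following {\em block problem}. A finite sequence of independent, non-negative, integrable variables is divided into $d$ consecutive blocks, some of which may be empty. The statistician has at most $m$ choices in all, and receives the sum over the blocks of the largest value chosen in each, a block with no choice contributing zero. Let $W^m$ be the optimal value and $W^p$ the sum of the expected block maxima, and set
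$$
\sigma(d,m)=\sup\,(W^p-W^m)/W^p,
$$
over all such problems with $W^p>0$. Finally, define
\begin{equation}\label{lambda}
\lambda_0=1\quad\mbox{and}\quad\lambda_{d}=\lambda_{d-1}e^{-\lambda_{d-1}}\quad\mbox{for }d\ge1.
\end{equation}

\begin{theorem}\label{many}
For all $k,m\ge1$ we have $\rho(k,m)=\sigma(k+1,m)$, and
\begin{equation}\label{rate}
\exp(-\lambda_{k+1}m-C_k\sqrt m)\le\rho(k,m)\le\exp(-\lambda_{k+1}m),
\end{equation}
where $C_k$ depends only on $k$.
\end{theorem}

For example, $\lambda_2=e^{-1-1/e}=0.2546\ldots$, so every independent sequence satisfies $D^{1+m}\le\gamma^mD^1$ with $\gamma=e^{-\lambda_2}=0.775\ldots$, and no smaller $\gamma$ will do. Identical distributions give more. Let $\rho_{\rm iid}(k,m)$ be defined as $\rho(k,m)$, with the supremum restricted to i.i.d.\ sequences.

\begin{theorem}\label{iid}
For i.i.d.\ variables, $k+2$ may be replaced by $k+1.342$ in (\ref{ineq}). Moreover, for each fixed $k\ge1$,
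$$
\log\rho_{\rm iid}(k,m)=-(1+o(1))\,m\log m\quad\mbox{as }m\to\infty.
$$
\end{theorem}

Section 2 sets up the dynamic programming equations and explains informally where $k+2$ comes from. Section 3 contains three lemmas, and Section 4 proves inequality (\ref{ineq}). The block problem is analyzed in Section 5. In Section 6 we pass between block problems and general sequences, completing the proofs of Theorems \ref{main} and \ref{many}. Section 7 treats i.i.d.\ variables, and Section 8 gives numerical values, a consequence for costs, and some remarks.

\section{The Basic Equations and Heuristics}

For $0\le i\le n$ and real $x$, let $V_i^k(x)$ be the optimal value when the return $x$ is guaranteed and at most $k$ choices may be made among $X_{i+1},\ldots,X_n$. Then $V_i^0(x)=V_n^k(x)=x$, and backward induction gives
\begin{equation}\label{dp}
V_{i-1}^k(x)=E[V_i^{k-1}(x\vee X_i)\vee V_i^k(x)],\quad k\ge1.
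\end{equation}
The same induction shows that nothing is gained by randomization, or by side information that is independent of the future. This is also true in the block problem. Put
\begin{gather*}
V_i^p(x)=E[x\vee X_{i+1}\vee\cdots\vee X_n],\\
D_i^k(x)=V_i^p(x)-V_i^k(x),\qquad \Delta_i^k(x)=V_i^{k+1}(x)-V_i^k(x).
\end{gather*}
For $k\ge1$ we have $0\le V_0^k(x)-V^k\le\sum_iE(x-X_i)^+$, and likewise for the prophet. Hence
\begin{equation}\label{noguar}
D^k=\lim_{x\to-\infty}D_0^k(x).
\end{equation}

As a supremum of functions of the form $E[x\vee Y]$, the value $V_i^k(x)$ is continuous and non-decreasing in $x$, and is at least $x$. It is also non-decreasing in $k$. So for $k\ge1$ the threshold
$$
b_i^k(x)=\max\{y:V_i^{k-1}(y)\le V_i^k(x)\}
$$
is finite, is non-decreasing in $x$, and satisfies
\begin{equation}\label{indiff}
b_i^k(x)\ge x\quad\mbox{and}\quad V_i^{k-1}(b_i^k(x))=V_i^k(x).
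\end{equation}
With $k$ choices left and $x$ in hand, it is optimal to choose $X_i$ exactly when $X_i>b_i^k(x)$, and (\ref{dp}) becomes
\begin{equation}\label{fund}
V_{i-1}^k(x)=EV_i^{k-1}(X_i\vee b_i^k(x)).
\end{equation}

The rest of this section is motivation, and is not used in the proofs. The choices of the optimal $k$ choice rule cut the sequence into at most $k+1$ gaps. Given the choices, the variables in the gaps are still independent, each being conditioned to lie below its threshold. Recovering the regret due to one gap is then a classical prophet problem, since a discarded choice does no harm and the gains are therefore non-negative. To recover a fraction $c$ of it, one should expect to need the extra choice in hand with probability $2c$, and to spend it with probability $c$. After $k$ gaps it is still in hand with probability $1-kc$, and the condition $1-kc\ge2c$ gives $c\le1/(k+2)$.

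The gaps can compete in just this way when their values lie on very different scales. Let $A=2\epsilon^{-2}$ and $X_1=A/2$. Let $X_2$, $X_3$ and $X_4$ equal $A$, $A+1$ and $\epsilon^{-3}$ with probabilities $1-\epsilon$, $1-\epsilon$ and $\epsilon^3$ respectively, and zero otherwise. A non-zero $X_2$ is too risky to pass, and each of the other three variables is worth about $1$ as an extra choice. Up to $o(1)$ as $\epsilon\to0$, one finds $V^1=A-2$, $V^2=A-1$ and $V^p=A+1$.

\section{Preliminary Lemmas}

\begin{lemma}\label{Dmono}
The regret $D_i^k(x)$ is non-increasing in $x$.
\end{lemma}

\pf Let $x<y$ and $X^*=\max_{j>i}X_j$, and let $Y\le X^*$ be the largest value chosen by a rule optimal for $x$. Here the maximum of an empty set is $-\infty$. Using the same rule for $y$,
$$
D_i^k(y)\le E[y\vee X^*-y\vee Y]\le E[x\vee X^*-x\vee Y]=D_i^k(x).
$$
\qed

The next lemma extends Lemma 6.2 of Assaf, Goldstein and Samuel-Cahn (2004), which concerns two choices.

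\begin{lemma}\label{bmono}
For $k\ge1$ and $1\le i\le n$ we have $b_{i-1}^k(x)\ge b_i^k(x)$.
\end{lemma}

\pf Let $b=b_i^k(x)$. Receiving $X_i$ without spending a choice can only help, so by (\ref{fund})
$$
V_{i-1}^{k-1}(b)\le EV_i^{k-1}(X_i\vee b)=V_{i-1}^k(x).
$$
The claim follows from the definition of $b_{i-1}^k(x)$. \qed

The last lemma, needed only in Section 6, extracts a standard sequence of indicators from an arbitrary independent sequence. A reduction to increasing two-valued variables in the same spirit is used by Ekbatani, Niazadeh, Nuti and Vondr\'ak (2024) for stopping with cancellation costs.

\begin{lemma}\label{standard}
Let $\xi_1,\ldots,\xi_r$ be independent with continuous distribution functions $G_1,\ldots,G_r$, and let $G=\prod_jG_j$. Fix $N$. Set $q_0=-\infty$ and $q_N=\infty$, and for $0<t<N$ let $q_t$ be the least solution of $G(q_t)=t/N$. Let $T_t$ be the first $i$ with $\xi_i>q_{t-1}$, or $\infty$ if there is none. Using independent randomization, one can define independent indicators $B_1,\ldots,B_N$ with $P(B_t=1)=1/t$, such that $B_t$ is known at time $T_t$ if $T_t<\infty$, and $B_t=0$ otherwise.
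\end{lemma}

\pf Suppose $T_t=i<\infty$. If $\xi_i\le q_t$, set $B_t=1$. If $\xi_i>q_t$, use a new coin to set $B_t=0$ with probability $\prod_{j\ge i}G_j(q_{t-1})/G_j(q_t)$, and $B_t=1$ otherwise.

Condition on $T_{t+1}$, on the $\xi_j$ with $j\ge T_{t+1}$, and on the randomization used for indices above $t$, where $T_{N+1}=\infty$. This determines $B_{t+1},\ldots,B_N$. The $\xi_j$ with $j<T_{t+1}$ remain independent, each conditioned to be at most $q_t$. Now $B_t=0$ exactly when all of these are at most $q_{t-1}$ and, in case $T_{t+1}<\infty$, the coin gives $0$. In either case the conditional probability is
$$
\prod_{j=1}^r\frac{G_j(q_{t-1})}{G_j(q_t)}=\frac{t-1}{t}.
$$
So $B_t$ has the stated law and is independent of $(B_{t+1},\ldots,B_N)$. \qed

\section{One Additional Choice}

We show that each choice raises the constant by at most one. The induction on time works with the regret at the threshold, which gives a stronger statement than the regret at the value held.

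\begin{lemma}\label{step}
Let $k\ge0$ and $C\ge1$. If $k\ge1$, assume that $D_i^{k-1}(x)\le C\Delta_i^{k-1}(x)$ for all $i$ and $x$. Then
$$
D_i^k(x)\le(C+1)\Delta_i^k(x)\quad\mbox{for all $i$ and $x$.}
$$
\end{lemma}

\pf It suffices to prove
\begin{equation}\label{strong}
D_i^k(b_i^{k+1}(x))\le C\Delta_i^k(x),
\end{equation}
for then, by (\ref{indiff}),
$$
V_i^p(x)\le V_i^p(b_i^{k+1}(x))\le V_i^{k+1}(x)+C\Delta_i^k(x)=V_i^k(x)+(C+1)\Delta_i^k(x).
$$

Both sides of (\ref{strong}) vanish for $i=n$. Assume it holds for some $i\ge1$, and write
$$
X=X_i,\qquad \beta=b_i^{k+1}(x),\qquad U=V_i^k(\beta\vee X)-V_i^k(\beta)\ge0.
$$
Let $A=\{X>b_i^k(x)\}$ if $k\ge1$. If $k=0$ let $A$ be empty, and omit the terms on $A$ below.

By (\ref{fund}), $V_{i-1}^{k+1}(x)=EV_i^k(\beta\vee X)$. The integrand equals $V_i^{k+1}(x)+U$, and it is also at least $V_i^k(X)$. Since
$$
V_{i-1}^k(x)=E[V_i^k(x);A^c]+E[V_i^{k-1}(X);A],
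$$
we obtain
\begin{equation}\label{gain}
\Delta_{i-1}^k(x)\ge E[\Delta_i^k(x)+U;A^c]+E[\Delta_i^{k-1}(X);A].
\end{equation}

Now consider a statistician with $k$ choices and guarantee $\beta$, who chooses $X$ exactly on $A$ and continues optimally. As $V_{i-1}^p(\beta)=EV_i^p(\beta\vee X)$,
\begin{align*}
D_{i-1}^k(\beta)&\le E[D_i^k(\beta\vee X)+U;A^c]+E[D_i^{k-1}(\beta\vee X);A]\\
&\le E[D_i^k(\beta)+U;A^c]+E[D_i^{k-1}(X);A]\\
&\le E[C\Delta_i^k(x)+U;A^c]+E[C\Delta_i^{k-1}(X);A]\\
&\le C\Delta_{i-1}^k(x).
\end{align*}
The second line uses Lemma \ref{Dmono}, the third uses (\ref{strong}) and the hypothesis of the lemma, and the fourth uses (\ref{gain}) and $C\ge1$. Finally, Lemmas \ref{bmono} and \ref{Dmono} give $D_{i-1}^k(b_{i-1}^{k+1}(x))\le D_{i-1}^k(\beta)$. This proves (\ref{strong}) for $i-1$. \qed

\begin{corollary}\label{upper}
Inequality (\ref{ineq}) holds.
\end{corollary}

\pf Lemma \ref{step}, applied with $C=k+1$ for $k=0,1,\ldots$ in turn, gives $D_0^k(x)\le(k+2)\Delta_0^k(x)$.

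For the other constant, modify an optimal $k$ choice rule so that it takes all remaining variables once their number equals the number of unused choices. It is still optimal, and it passes exactly $n-k$ variables. Draw $J$ uniformly from $\{1,\ldots,n-k\}$ in advance, and spend an extra choice on the $J$th variable passed. For any outcome on which the maximum was passed, it is now obtained with probability at least $1/(n-k)$. Hence $D_0^k(x)\le(n-k)\Delta_0^k(x)$. Now apply (\ref{noguar}). \qed

\section{The Block Problem}

For one block, the rule in the next proof is the single threshold rule, analyzed by Poisson comparison as in Har-Peled, Harb and Livanos (2024). For several blocks, the threshold is adjusted to the number of choices that remain.

\begin{lemma}\label{sigup}
For all $d\ge1$ and $m\ge0$ we have $\sigma(d,m)\le e^{-\lambda_dm}$.
\end{lemma}

\pf By placing a zero in each empty block and adding small independent uniform variables, we may assume that the blocks are non-empty and the distributions continuous.

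Suppose a block is entered with $j\ge1$ choices left and $t$ blocks to go, this one included. Let $Z^*$ be its maximum, put $L=\lambda_tj$, and take $q$ with $P(Z^*\le q)=e^{-L}$. In this block choose every value above $q$ while choices last, and let $C$ be the return from the block. The number of values above $q$ is a sum of independent indicators which vanish with probabilities $e^{-\mu_i}$, where $\sum\mu_i=L$. It is therefore stochastically smaller than a Poisson variable $\Pi$ of mean $L$.

For $y<q$ we have $P(C>y)\ge1-e^{-L}$. For $y\ge q$, condition on the position of the first value above $y$. The earlier variables stay independent and become no more likely to exceed $q$. Since $\lambda_t\le1/e$, that value is missed with probability at most
$$
P(\Pi\ge j)\le e^{-L}(eL/j)^j\le e^{-L}.
$$
Thus $P(C>y)\ge(1-e^{-L})P(Z^*>y)$ for all $y$, and so
\begin{equation}\label{oneblock}
E[Z^*-C]\le e^{-\lambda_tj}EZ^*.
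\end{equation}
This holds trivially for $j=0$.

Let $J_t$ be the number of choices left when $t$ blocks remain, so that $J_d=m$. By (\ref{lambda}),
$$
E[e^{-\lambda_{t-1}J_{t-1}}\mid J_t=j]\le\exp\{-\lambda_{t-1}j+\lambda_tj(e^{\lambda_{t-1}}-1)\}=e^{-\lambda_tj}.
$$
Hence $Ee^{-\lambda_tJ_t}\le e^{-\lambda_dm}$ for $1\le t\le d$. As $J_t$ is independent of the block being entered, averaging (\ref{oneblock}) and summing over the blocks completes the proof. \qed

\begin{lemma}\label{siglow}
For each $d\ge1$ there is a constant $C$ such that $\sigma(d,m)\ge\exp(-\lambda_dm-C\sqrt m)$ for all $m\ge1$.
\end{lemma}

\pf As $\sigma(d,m)$ is non-increasing in $m$, we may take $m$ large. Let each block have $m^2$ variables. The $i$th equals $i/m^2$ with probability $p=1/m$, which we call a success, and is zero otherwise. Say that a rule errs if it passes the last success of some block. Let $e_t(j)$ be the least probability of an error with $t$ blocks and $j$ choices. An error costs at least $m^{-2}$, and $W^p\le d$, so $\sigma(d,m)\ge e_d(m)/(dm^2)$. It therefore suffices to prove, by induction on $t\ge1$, that
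\begin{equation}\label{err}
e_t(j)\ge\exp(-\lambda_tj-O(\sqrt m))\quad\mbox{for }0\le j\le m,
\end{equation}
where implied constants depend only on $t$.

Fix a rule, and put
$$
\theta=e^{\lambda_{t-1}}\in(1,e],\qquad I=\theta\log\theta-\theta+1\in(0,1],\qquad a=3\sqrt m.
$$
Call the last $\ell=\lceil m(\lambda_tj+a)\rceil\le m^2$ positions of the first block the window. Then $p\ell=\lambda_tj+O(\sqrt m)$. Let $\tilde P$ be the law under which the success probability in the window is changed to $\theta p$. Let $N_i$ count the successes in the first $i$ positions of the window, and let
$$
G_i=\{|N_h-\theta ph|\le a\mbox{ for all }h\le i\}.
$$
Kolmogorov's inequality gives $\tilde P(G_\ell)\ge1-em/a^2>1/2$. Since $\log\frac{1-p}{1-\theta p}\ge(\theta-1)p$, the likelihood ratio of the observations through position $i$ of the window satisfies
\begin{equation}\label{lr}
\frac{dP}{d\tilde P}=\theta^{-N_i}\left(\frac{1-p}{1-\theta p}\right)^{i-N_i}\ge\exp(-piI-O(\sqrt m))\quad\mbox{on }G_i.
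\end{equation}

Let $S$ be the first position in the window at which a success is passed, with $S=\infty$ if there is none. If $S=i$ and no success follows in the block, the rule errs. By (\ref{lr}), $I\le1$ and $(1-p)^{\ell-i}\ge e^{-p(\ell-i)-1}$,
\begin{equation}\label{case}
P(S=i,\mbox{ error})\ge\tilde P(S=i,\,G_\ell)\exp(-\lambda_tj-O(\sqrt m)).
\end{equation}

On $\{S=\infty\}\cap G_\ell$ the rule has used at least $\theta p\ell-a>\lambda_{t-1}j$ choices. For $t=1$ this is impossible. For $t\ge2$, the induction hypothesis shows that on this event the conditional probability of a later error is at least $\exp(-\lambda_{t-1}(1-\lambda_{t-1})j-O(\sqrt m))$. From $\theta\lambda_t=\lambda_{t-1}$ we get
$$
\lambda_tI+\lambda_{t-1}(1-\lambda_{t-1})=\lambda_t,
$$
so (\ref{lr}) with $i=\ell$ shows that (\ref{case}) holds for $i=\infty$ as well. Summing (\ref{case}) over all values of $S$ gives (\ref{err}). \qed

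\section{Extension to General Sequences}

We first hide a block problem inside an ordinary sequence, by inserting $k$ variables which no good rule can afford to pass.

\begin{lemma}\label{embed}
Let $k\ge1$ and $0<\epsilon\le1/(k+1)$. Given a block problem with $k+1$ blocks and $N$ bounded variables in all, there is a sequence of $n=N+k$ independent, bounded, non-negative variables for which
$$
D^k\le W^p\quad\mbox{and}\quad D^{k+m}\ge(1-\epsilon)^n(W^p-W^m)\quad\mbox{for all }m\ge0.
$$
\end{lemma}

\pf By scaling, let the block variables lie in $[0,1]$. Number the blocks $0,\ldots,k$, and let $Z_g^*$ be the maximum of block $g$, or $0$ if it is empty. Before each block $g\ge1$ insert a new position, called gate $g$. Stage $g$ consists of block $g$ together with its gate, if it has one. Let $n_g$ be the number of positions after stage $g$, and put
$$
u_g=\epsilon^{n_g},\qquad a_0=0,\qquad a_{g+1}=a_g+2/u_g.
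$$
Independently of everything else, each position is absent with probability $\epsilon$, and then has value $0$. When present, gate $g$ has value $a_g$, and a position of block $g$ carrying the variable $Z$ has value $a_g+Z/u_g$. So no value in stages $0,\ldots,g$ exceeds $a_{g+1}-1/u_g$. As all values are non-negative, we may regard $0$ as guaranteed.

Consider the rule which chooses the first present position in each of the stages $1,\ldots,k$. If $g$ is the last stage having a present position, this rule falls short of the maximum by at most $Z_g^*/u_g$. That event has probability at most $u_g$ and is independent of $Z_g^*$. Hence $D^k\le W^p$.

Next fix an optimal non-randomized rule with $k+m$ choices, and run it on the sequence in which every position is present. In this run, let $C_g$ be the largest $Z$ chosen in block $g$, or $0$ if none is chosen, and let $S$ be the event that some gate is passed. These depend only on the block variables. Copying the choices made inside the blocks, until $m$ have been made, is a rule for the block problem. Off $S$ it copies all of them. Thus
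\begin{equation}\label{copy}
W^m\ge\sum_gEC_g-(k+1)P(S).
\end{equation}

Let $A_i$ be the event that positions $1,\ldots,i$ are present and the rest absent. The $A_i$ are disjoint and independent of the block variables, and $P(A_i)\ge(1-\epsilon)^n\epsilon^{n-i}$. On $A_i$ the rule acts as in the run above through position $i$, and sees only zeros afterwards.

If $i$ is the last position of a non-empty block $g$, then $\epsilon^{n-i}=u_g$, and the shortfall on $A_i$ is at least $(Z_g^*-C_g)/u_g$. If $i$ is gate $g$, then $\epsilon^{n-i}=u_{g-1}/\epsilon$, and the shortfall on $A_i$ is at least $1/u_{g-1}$ whenever this gate is passed. Adding these contributions,
$$
D^{k+m}\ge(1-\epsilon)^n\Big(\sum_gE[Z_g^*-C_g]+P(S)/\epsilon\Big),
$$
and the claim follows from (\ref{copy}) and $1/\epsilon\ge k+1$. \qed

\noindent{\bf Proof of Theorem \ref{main}:} By Corollary \ref{upper}, only sharpness remains. Let $c=\min\{k+2,n-k\}$. Appending zeros to a non-negative sequence changes no value, so it suffices to use $k+c$ variables.

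If $c=1$, apply Lemma \ref{embed} to a block problem whose only variable is the constant $1$. The case $m=0$ gives $D^k>0$, while $D^{k+1}=0$.

If $c\ge2$, put the constant $1$ in each of $c-1$ blocks and leave the others empty. At the end of the last non-empty block add a variable equal to $1/\eta$ with probability $\eta$, and to $0$ otherwise. Then $N=c$, $W^p=c-\eta$ and $W^1=1$. Lemma \ref{embed} yields a sequence with
$$
\frac{D^{k+1}}{D^k}\ge(1-\epsilon)^{k+c}\,\frac{c-1-\eta}{c-\eta}.
$$
The right side tends to $1-1/c$ as $\epsilon,\eta\to0$, so the constant $c$ cannot be lowered. \qed

We turn to the opposite reduction. Adding small i.i.d.\ normal variables to the $X_i$ changes every value by an arbitrarily small amount, and preserves the i.i.d.\ property when it holds. In bounding $D^{k+m}$ by a multiple of $D^k$, we may therefore assume that the distribution function $F_i$ of each $X_i$ is continuous and strictly increasing on the line. By (\ref{noguar}) we may also fix a guarantee $x$.

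Let the optimal $k$ choice threshold rule make its choices at times $\tau_1<\cdots<\tau_K$, where $K\le k$. Put $\tau_0=0$, $Y_0=x$ and $Y_g=X_{\tau_g}$ for $1\le g\le K$. The $Y_g$ increase, and the return is $Y=Y_K$. For $K<g\le k+1$ put $\tau_g=n+1$ and $Y_g=Y$. Let $\HH$ be the $\sigma$-field generated by all the pairs $(\tau_g,Y_g)$. For $\tau_g<i\le n$ define
$$
c_{g,i}=b_i^{k-g}(Y_g)\quad\mbox{if }g<k,\qquad c_{k,i}=\infty,
$$
and let $F_{g,i}$ be the law $F_i$ conditioned on $(-\infty,c_{g,i}]$.

We continue each gap artificially up to time $n$. For $\tau_g<i<\tau_{g+1}$ let $\xi_{g,i}=X_i$. For $\tau_{g+1}\le i\le n$ let $\xi_{g,i}$ be a new independent draw from $F_{g,i}$, made at time $\tau_{g+1}$. Call $(\xi_{g,i})_{\tau_g<i\le n}$ row $g$, for $0\le g\le k$, and let $\xi_g^*$ be its maximum, or $-\infty$ if it is empty.

A {\em supplementary rule} reads the rows in order and makes at most $m$ choices from them. It may randomize, and it learns $(\tau_g,Y_g)$, and hence the laws $F_{g,i}$, at the start of row $g$. Let $C_g$ be the largest value it chooses in row $g$, or $-\infty$ if there is none. Finally put
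$$
R_g=Y\vee\max_{h>g}\xi_h^*\quad\mbox{and}\quad\phi_g(y)=E[(y-R_g)^+\mid\HH]=\int_{-\infty}^yP(R_g\le s\mid\HH)\,ds,
$$
with $\phi_g(-\infty)=0$.

\begin{lemma}\label{rows}
Given $\HH$, the $\xi_{g,i}$ are independent with laws $F_{g,i}$. Moreover, for every supplementary rule,
\begin{equation}\label{split}
D_0^k(x)=\sum_{g=0}^kE\phi_g(\xi_g^*)\quad\mbox{and}\quad V_0^{k+m}(x)-V_0^k(x)\ge\sum_{g=0}^kE\phi_g(C_g).
\end{equation}
\end{lemma}

\pf Fix the times and values of the choices. The only conditions that this history places on the other variables are $X_i\le c_{g,i}$ for $\tau_g<i<\tau_{g+1}$. These define a product event, so the first claim holds for the passed variables. It holds for the artificial ones by construction.

By Lemma \ref{bmono}, each artificial variable satisfies
$$
\xi_{g,i}\le c_{g,i}\le c_{g,\tau_{g+1}}<Y_{g+1}\le Y.
$$
This has two consequences. First, the prophet's return $x\vee\max_iX_i$ equals $Y\vee\max_g\xi_g^*$. Second, running the optimal rule and the supplementary rule together, and ignoring choices of artificial variables, is a randomized $k+m$ choice rule with return $Y\vee\max_gC_g$.

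The intervals $(R_g,R_g\vee\xi_g^*]$ partition $(Y,Y\vee\max_g\xi_g^*]$. The smaller intervals $(R_g,R_g\vee C_g]$ are thus disjoint, and they lie in $(Y,Y\vee\max_gC_g]$. Therefore
$$
Y\vee\max_g\xi_g^*-Y=\sum_g(\xi_g^*-R_g)^+,\qquad Y\vee\max_gC_g-Y\ge\sum_g(C_g-R_g)^+.
$$
Given $\HH$, the pair $(\xi_g^*,C_g)$ depends only on rows $0,\ldots,g$ and on the randomization, while $R_g$ depends only on later rows. They are conditionally independent, and taking expectations gives (\ref{split}). \qed

The laws of the later rows and the functions $\phi_g$ are random, and are not known to the statistician in advance. Lemma \ref{standard} removes this difficulty.

\medskip
\noindent{\bf Proof of Theorem \ref{many}:} By truncation, bounded variables suffice in the definition of $\sigma$. Letting $\epsilon\to0$ in Lemma \ref{embed} then gives $\rho(k,m)\ge\sigma(k+1,m)$.

For the converse, fix $N$ and apply Lemma \ref{standard} to each row with its laws $F_{g,i}$. This gives $\HH$-measurable quantiles $q_{g,t}$, known at the start of row $g$, and indicators $B_{g,t}$. For an empty row put $q_{g,t}=-\infty$ and generate the indicators by coins. Given $\HH$, the $B_{g,t}$ are independent with means $1/t$. Since this conditional law is not random, the whole array is independent of $\HH$.

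Define the constants
$$
w_{g,t}=E\phi_g(q_{g,t-1}),\quad 1\le t\le N.
$$
They are non-decreasing in $t$, with $w_{g,1}=0$ and $w_{g,N}\le NE\phi_g(\xi_g^*)<\infty$. Consider the block problem in which block $g$ is $w_{g,1}B_{g,1},\ldots,w_{g,N}B_{g,N}$. The last $t$ with $B_{g,t}=1$ is uniform on $\{1,\ldots,N\}$, so
$$
W^p=\sum_gE\Big[\frac1N\sum_{t=1}^N\phi_g(q_{g,t-1})\Big].
$$
The expression in brackets is a lower Riemann sum, in the quantile variable, for $E[\phi_g(\xi_g^*)\mid\HH]$. By monotone convergence and (\ref{split}), $W^p\to D_0^k(x)$ as $N\to\infty$ through powers of two.

The indicators become known in their proper order as the rows are read, those still undetermined at the end of a row being zero. We can therefore run an optimal $m$ choice block rule on them. Whenever it chooses $(g,t)$ with $B_{g,t}=1$ in a non-empty row, choose the variable currently being read, unless it has been chosen already. That variable exceeds $q_{g,t-1}$. This defines a supplementary rule.

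Let $t_g$ be the largest $t$ chosen in block $g$ with $B_{g,t}=1$, or $1$ if there is none. Then $C_g\ge q_{g,t_g-1}$. Also $t_g$ is a function of the indicators, and so is independent of $\HH$. Hence
$$
\sum_gE\phi_g(C_g)\ge\sum_gEw_{g,t_g}=W^m\ge(1-\sigma(k+1,m))W^p.
$$
Letting $N\to\infty$ and using (\ref{split}) gives $D_0^{k+m}(x)\le\sigma(k+1,m)D_0^k(x)$. Thus $\rho(k,m)=\sigma(k+1,m)$, and (\ref{rate}) follows from Lemmas \ref{sigup} and \ref{siglow}. \qed

\section{Identically Distributed Variables}

Call a term of a sequence a record if it exceeds all earlier terms. For continuous i.i.d.\ variables, the events that the $s$th term is a record are independent with probabilities $1/s$ (R\'enyi, 1962). The scarcity of records has been used in multiple choice problems by, among others, Azar, Biran and Fiat (2026). The rows of Lemma \ref{rows} are not i.i.d., but because the thresholds decrease they too have few records.

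\begin{lemma}\label{records}
Let $F$ be continuous and $c_1\ge\cdots\ge c_r$. Let $\xi_1,\ldots,\xi_r$ be independent, $\xi_i$ having the law $F$ conditioned on $(-\infty,c_i]$. Suppose $P(\max_i\xi_i\le q)\ge e^{-L}$ with $L>0$, and let $N$ be the number of records above $q$. Then $Ez^N\le e(L+1)^z$ for all $z\ge1$.
\end{lemma}

\pf The number $J$ of values above $q$ is stochastically smaller than a Poisson variable of mean $L$. Given their positions, these values are independent, the $s$th having the law $F$ conditioned on $(q,c_s']$, with $c_s'$ non-increasing.

Let $A\subset\{1,\ldots,J\}$ have largest element $h$. The $h$th value can be a record only if the first $h$ values are all at most $c_h'$, and given this they are i.i.d. So the values indexed by $A$ are all records with probability at most $\prod_{s\in A}1/s$. Expanding $z^N=\prod_s(1+(z-1){\bf 1}\{s\mbox{th value is a record}\})$ gives
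$$
E[z^N\mid J]\le\prod_{s=1}^J\Big(1+\frac{z-1}{s}\Big)\le v^{-J}(1-v)^{-z}\quad\mbox{for }0<v<1,
$$
because the product is the coefficient of $v^J$ in $(1-v)^{-z}$. Take $v=L/(L+1)$ and use $E(1+1/L)^J\le e$. \qed

\noindent{\bf Proof of Theorem \ref{iid}:} Non-negative i.i.d.\ variables satisfy $V^p\le\kappa V^1$ for every $n$, where $\kappa=1.341\ldots$ (Hill and Kertz, 1982; Kertz, 1986; Correa, Foncea, Hoeksma, Oosterwijk and Vredeveld, 2021). Applied to the variables $(X_j-x)^+$, $j>i$, this gives $D_i^0(x)\le\kappa\Delta_i^0(x)$. Lemma \ref{step} and (\ref{noguar}) now yield the constant $k+\kappa$.

For the upper bound on $\rho_{\rm iid}$, use the rows of Lemma \ref{rows} and argue conditionally on $\HH$. In each non-empty row take $q_g$ with $P(\xi_g^*\le q_g\mid\HH)=e^{-L}$, and choose every record of that row above $q_g$ while choices last. Lemma \ref{records} applies to each row, by Lemma \ref{bmono}.

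Let $y\ge q_g$, and condition also on the position of the first value above $y$ in row $g$. That value is a record. Lemma \ref{records} applies to the part of the row preceding it, with $c_{g,i}\wedge y$ in place of $c_{g,i}$. By independence of the rows and Markov's inequality, the probability that the choices have already run out is at most
$$
\eta=z^{-m}\big(e(L+1)^z\big)^{k+1}.
$$
For $y<q_g$ use $P(C_g>y\mid\HH)\ge P(C_g>q_g\mid\HH)$. In both cases
$$
P(C_g>y\mid\HH)\ge(1-\eta-e^{-L})P(\xi_g^*>y\mid\HH).
$$
Integrating against $d\phi_g(y)$ and using (\ref{split}) gives $\rho_{\rm iid}(k,m)\le\eta+e^{-L}$. For large $m$ we may take $L=m^2-1$ and $z=m/(2(k+1)\log m)$, which yields
$$
\rho_{\rm iid}(k,m)\le e^{k+1}\Big(\frac{2e(k+1)\log m}{m}\Big)^m+e^{1-m^2}.
$$

For the lower bound take $n=k+m+1$ variables uniform on $[0,1]$. Put $\delta=1/(2n+1)$ and $I_i=(2i\delta,(2i+1)\delta)$ for $0\le i\le n$. An optimal $n-1$ choice rule must pass some variable. Let $\pi_i$ be the probability that its first pass is at $i$, given that $X_j\in I_j$ for all $j$, so that $\sum_i\pi_i=1$. Consider the event that $X_j\in I_j$ for $j\le i$, the first pass is at $i$, and $X_j\in I_0$ for $j>i$. It has probability $\pi_i\delta^n$, and on it the shortfall is at least $\delta$. These events are disjoint, so $D^{k+m}\ge\delta^{n+1}$. As $D^k\le1$, we obtain $\rho_{\rm iid}(k,m)\ge(2n+1)^{-n-1}$. \qed

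\section{Numerical Values and Further Remarks}

Table 1 lists the constants for small $k$, rounded to three places. Column (2) is the sharp lower bound on the relative improvement $(D^k-D^{k+1})/D^k$. Column (3) is the lower bound of Theorem \ref{iid} for i.i.d.\ variables. Column (5) is the smallest $\gamma$ such that $D^{k+m}\le\gamma^mD^k$ for all $m$ and all independent sequences. By (\ref{lambda}), $1/\lambda_d-1/\lambda_{d-1}\to1$, so the rate in column (4) is asymptotic to $1/k$.

\begin{table}[h]
\begin{center}
\caption{Guaranteed relative improvements and rates of decay.}
\medskip
\begin{tabular}{||c|c|c|c|c||}
\hline
(1)&(2)&(3)&(4)&(5)\\ \hline
$k$&$1/(k+2)$&$1/(k+1.342)$&$\lambda_{k+1}$&$e^{-\lambda_{k+1}}$\\ \hline
1&.333&.427&.255&.775\\
2&.250&.299&.197&.821\\
3&.200&.230&.162&.850\\
4&.167&.187&.138&.871\\
5&.143&.158&.120&.887\\ \hline
\end{tabular}
\end{center}
\end{table}

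Dividing the regrets by the prophet's cost gives the following form of Theorems \ref{main} and \ref{many}.

\begin{corollary}
Let $X_1,\ldots,X_n$ be independent, non-negative, integrable costs with $E\min_iX_i>0$, and let $r_k$ be the ratio of the optimal $k$ choice cost to $E\min_iX_i$. Then for all $k,m\ge1$,
$$
r_{k+m}-1\le\min\Big\{\frac{k+1}{k+m+1},\;e^{-\lambda_{k+1}m}\Big\}(r_k-1).
$$
\end{corollary}

In particular $r_2\le(2r_1+1)/3$. If $r_1>1+\epsilon$, then $\lceil3.93\log((r_1-1)/\epsilon)\rceil$ additional choices bring the ratio down to $1+\epsilon$, whatever the horizon and the order of the variables.

\begin{remark}
Every upper bound on the one choice regret now extends to $k$ choices, with the factor $\min\{2/(k+1),e^{-\lambda_2(k-1)}\}$. Starting instead from $k=0$, with guarantee $0$ and non-negative variables, iteration of Lemma \ref{step} gives $D^k\le V^p/(k+1)$. This is the bound of Assaf and Samuel-Cahn (2000).
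\end{remark}

\begin{remark}
Independence cannot be dropped. For $0\le i\le n$ let $X_i=2^i$ if the first $i$ tosses of a fair coin are all heads, and $X_i=0$ otherwise. This is a non-negative martingale of mean one, so $V^k\le k$, while $V^p=1+n/2$. Hence $D^{k+m}/D^k\to1$ as $n\to\infty$, for all fixed $k$ and $m$.
\end{remark}

\begin{remark}
We do not claim that the i.i.d.\ constant $k+1.342$ is best possible. The sequences of Lemma \ref{embed} are far from identically distributed, and we do not know whether the best i.i.d.\ constant in (\ref{ineq}) stays bounded as $k$ grows.
\end{remark}

\section*{Bibliography}
\begin{enumerate}
\item Assaf, D., Goldstein, L. and Samuel-Cahn, E. (2002). Ratio prophet inequalities when the mortal has several choices. {\em Ann. Appl. Prob.} {\bf 12}, pp. 972--984.

\item Assaf, D., Goldstein, L. and Samuel-Cahn, E. (2004). Two-choice optimal stopping. {\em Adv. Appl. Prob.} {\bf 36}, pp. 1116--1147. Numbering as in arXiv:math/0510242.

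\item Assaf, D., Goldstein, L. and Samuel-Cahn, E. (2006). Maximizing expected value with two stage stopping rules. In {\em Random Walks, Sequential Analysis and Related Topics}, World Scientific, pp. 3--27.

\item Assaf, D. and Samuel-Cahn, E. (2000). Simple ratio prophet inequalities for a mortal with multiple choices. {\em J. Appl. Prob.} {\bf 37}, pp. 1084--1091.

\item Azar, Y., Biran, I. and Fiat, A. (2026). Multi choice min prophet. arXiv:2607.05085.

\item Correa, J., Foncea, P., Hoeksma, R., Oosterwijk, T. and Vredeveld, T. (2021). Posted price mechanisms and optimal threshold strategies for random arrivals. {\em Math. Oper. Res.} {\bf 46}, pp. 1452--1478.

\item Ekbatani, F., Niazadeh, R., Nuti, P. and Vondr\'ak, J. (2024). Prophet inequalities with cancellation costs. {\em Proc. 56th ACM Symposium on Theory of Computing}.

\item Esfandiari, H., Hajiaghayi, M., Liaghat, V. and Monemizadeh, M. (2015). Prophet secretary. {\em Proc. 23rd European Symposium on Algorithms}, pp. 496--508.

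\item Ezra, T., Feldman, M. and Nehama, I. (2018). Prophets and secretaries with overbooking. arXiv:1805.05094.

\item Faller, A. and R\"uschendorf, L. (2011). On approximative solutions of multistopping problems. {\em Ann. Appl. Prob.} {\bf 21}, pp. 1965--1993.

\item Goldstein, L. and Samuel-Cahn, E. (2006). Optimal two-choice stopping on an exponential sequence. {\em Sequential Analysis} {\bf 25}, pp. 351--363.

\item Har-Peled, S., Harb, E. and Livanos, V. (2024). Oracle-augmented prophet inequalities. arXiv:2404.11853.

\item Hill, T.P. and Kertz, R.P. (1982). Comparisons of stop rule and supremum expectations of i.i.d.\ random variables. {\em Ann. Prob.} {\bf 10}, pp. 336--345.

\item Kertz, R.P. (1986). Stop rule and supremum expectations of i.i.d.\ random variables: a complete comparison by conjugate duality. {\em J. Multivariate Anal.} {\bf 19}, pp. 88--112.

\item Krengel, U. and Sucheston, L. (1978). On semiamarts, amarts, and processes with finite value. In {\em Probability on Banach Spaces}, Dekker, pp. 197--266.

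\item R\'enyi, A. (1962). Th\'eorie des \'el\'ements saillants d'une suite d'observations. {\em Ann. Fac. Sci. Univ. Clermont-Ferrand} {\bf 8}, pp. 7--13.
\end{enumerate}
\end{document}
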